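\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\title{Universal local crystallization in three-dimensional quantization,\\
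and non-perturbative optimality for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The body-centered cubic (BCC) lattice is expected to be the best quantizer of
three-dimensional space. Ayd{\i}n and Iacobelli, and independently Luo and Xie, recently
proved its local optimality under small periodic deformations for the quadratic cost.
We prove local optimality simultaneously for all nondecreasing radial subharmonic costs,
including every power $p>0$, in a neighborhood independent of the cost and of the number of
points. No reference lattice is needed: it suffices that each Delaunay tetrahedron be almost
similar to that of the BCC lattice, and each point at which this fails lowers our bound by at
most a constant. For all sufficiently large $p$, and for the sphere covering problem, we remove
the smallness assumption altogether: BCC is the unique optimum among all periodic
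configurations of its combinatorial type. The proofs reduce to inequalities for a single
tetrahedron, corrected by null Lagrangians built from dihedral angles.
\end{abstract}

\section{Introduction}

The subject of this paper is the arrangement of points in space, at a prescribed density, so
as to minimize the average cost of reaching the nearest one. In the plane the triangular
lattice is optimal for every increasing cost. In space the expected optimum for power costs
is the BCC lattice. It is now known to be the best lattice for all powers $p\ge1$, but the
existing comparisons with non-lattice configurations concern the quadratic cost and, apart
from one family with two points per period, small deformations.

We extend this comparison to a whole cone of costs and, for large powers, to deformations
of any size that preserve the combinatorial type. To do so we distribute the energy among
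Delaunay tetrahedra instead of Voronoi cells. The BCC tetrahedron does not minimize its own
share of the energy at fixed volume. It becomes a local minimizer once we take into account
that the dihedral angles around each edge add up to $2\pi$.

\subsection{Survey of earlier work}

\paragraph{Gersho's conjecture and lattice quantizers.}
The planar problem is solved by the moment theorem of Fejes T\'oth \cite{FT}. Gersho
\cite{Ge} conjectured that optimal cells are asymptotically congruent in every dimension, and
proposed the truncated octahedron, the Voronoi cell of BCC, in dimension three. See \cite{GL}
for background and \cite{CL} for bounds on the complexity of optimal cells. Among lattices, BCC
was shown to be optimal by Barnes and Sloane \cite{BS} for $p=2$, and by Bambah \cite{Ba} for
the covering problem, which is the case $p=\infty$. Bourne, Cagnetti and Roper \cite{BCR}
obtained local optimality among lattices for all $p\ge1$ and global optimality among lattices
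for $p$ near $2$. Luo \cite{Lu} extended the latter to all $p\ge1$ by a computer-assisted proof.

\paragraph{Non-lattice perturbations.}
Two papers, both on $p=2$, are closest to this one. Ayd{\i}n and Iacobelli \cite{AI}, following
the planar analysis of \cite{CGI}, deform a fine BCC lattice by a diffeomorphism $C^1$-close to
the identity, identify the limit of the energy, and prove that the identity is a strict local
minimizer of this limit, up to translations. They also study its gradient flow. Luo and Xie
\cite{LX} use Fourier analysis to prove stability of the discrete energy, uniformly in the
period, under displacements with small differences and small volume-preserving strains, and
they find the sharp coercivity constant. They also prove optimality among configurations with
two points in a rectangular period cell.

\paragraph{Related problems and borrowed ideas.}
Local optimality of a lattice for a whole family of energies has been studied for pair
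potentials in \cite{CoS,Le}. Estimates made one simplex at a time are classical for coverings
\cite{CFR}. For the quadratic cost, our energy of a simplex is the Voronoi functional of
\cite{EGMN}. Corrections by dihedral angles, with weights that may depend on edge lengths,
occur in work on the Kepler conjecture \cite{Ha,Ma} and resemble the Regge action \cite{Re}.
Restoring convexity by a null Lagrangian is a key step of \cite{CGI,AI}. The null Lagrangians
used there are minors of the displacement gradient, whereas ours are invariant under rigid
motions. This is what allows us to dispense with a reference lattice.

\subsection{Setting, main results and outline}

\subsubsection{The BCC lattice and its tetrahedron}

Let $\sL=\{(0,0,0),(1,1,1)\}+(2\Z)^3$. Its Voronoi cell $V_0$ has volume $4$ and circumradius
$R_0=\sqrt5/2$. Its Delaunay triangulation has six tetrahedra per point, all congruent to the
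tetrahedron $T_0$ with vertices
\[ p_0=(-1,0,-\tfrac12),\quad p_1=(0,1,\tfrac12),\quad p_2=(1,0,-\tfrac12),\quad
p_3=(0,-1,\tfrac12). \]
For a tetrahedron $T$ with ordered vertices, let $\ell(T)\in\R^6$ be its vector of edge lengths.
We set
\[ \Delta(T):=\min\Bigl\{1,\ \min_{\text{orderings}}|\ell(T)-\ell(T_0)|\Bigr\}, \]
and call $T$ \emph{$\delta$-good} if $\Delta(\lambda T)<\delta$ for some $\lambda>0$. This
restricts only the shape of $T$, and not its size or orientation.

\subsubsection{Configurations and costs}

\begin{hypothesis}\label{hyp:X}
The set $X\subset\R^3$ is a union of $N\ge1$ orbits of a full-rank lattice $\Gamma$, and
$|\R^3/\Gamma|=4N$.
\end{hypothesis}

The last condition is a choice of units. We write $d_X$ for the distance to $X$, and fix any
$\Gamma$-invariant Delaunay triangulation $\cT$ of $X$. One is obtained by pulling the vertices
of the Delaunay polytopes in lexicographic order. Sums and cardinalities of $\Gamma$-invariant
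families are always taken modulo $\Gamma$. A \emph{$\delta$-defect} is a vertex of a tetrahedron
of $\cT$ which is not $\delta$-good. The number of defects and the total strain are
\[ N_\delta(X):=\#\{\delta\text{-defects}\},\qquad
\cS(X):=\sum_{x\in X}\ \max_{T\in\cT,\ T\ni x}\Delta(T)^2 . \]
By Lemma~\ref{lem:star}, $\cS(X)=0$ if and only if $X$ is congruent to $\sL$.

\begin{hypothesis}\label{hyp:phi}
The cost $\phi\colon(0,\infty)\to\R$ is locally absolutely continuous, and $r^2\phi'(r)$ is
nonnegative and nondecreasing.
\end{hypothesis}

In other words, $\phi(|x|)$ is subharmonic on $\R^3$. Examples are $r^p$ for every $p>0$,
$\log r$, $-1/r$, and all convex nondecreasing functions. We define
\[ \cD_\phi(X):=\int_{\R^3/\Gamma}\phi(d_X)\,dx-N\int_{V_0}\phi(|x|)\,dx,\qquad
m_\phi:=3\int_0^{R_0}(R_0-r)^2r^2\phi'(r)\,dr . \]
Thus $\cD_\phi$ is the excess of energy over BCC, and $m_\phi>0$ unless $\phi$ is constant on
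$(0,R_0]$. The conjectured optimality of BCC says that $\cD_{r^2}(X)\ge0$ for all $X$.

\subsubsection{Universal local optimality}

\begin{theorem}\label{thm:local}
There are absolute constants $\delta,c,C>0$ such that, under Hypotheses~\ref{hyp:X}
and~\ref{hyp:phi},
\begin{equation}\label{eq:main}
\cD_\phi(X)\ \ge\ m_\phi\bigl(c\,\cS(X)-C\,N_\delta(X)\bigr).
\end{equation}
In particular, if all tetrahedra of $\cT$ are $\delta$-good, then $\cD_\phi(X)\ge0$ for every
such cost. If also $m_\phi>0$, equality holds only when $X$ is congruent to $\sL$.
\end{theorem}

Small deformations of $\sL$ are a special case.

\begin{corollary}\label{cor:disp}
There are absolute constants $\rho_0,c>0$ with the following property. Let $\Gamma\subset\sL$
have finite index, and let $u\colon\sL\to\R^3$ be $\Gamma$-periodic with
$|u(l)-u(l')|\le\rho_0$ for all Delaunay neighbors $l\sim l'$. Then, under
Hypothesis~\ref{hyp:phi},
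\[ \cD_\phi\bigl((\id+u)(\sL)\bigr)\ \ge\ c\,m_\phi\sum_{l\sim l'}|u(l)-u(l')|^2 . \]
\end{corollary}

Take $\phi=r^2$, $\Gamma=n\sL$ and $u(l)=nv(l/n)$, where $v$ is $C^1$ and $\sL$-periodic with
small gradient. Then $\cD_\phi/N$ is the quantity $\cF_N(\id+v)-\cF_N(\id)$ of \cite{AI}, and
letting $n\to\infty$ gives the local optimality theorem of that paper. At fixed $\Gamma$, the
case $\phi=r^2$ is the energy inequality of \cite[Thm.~1.1]{LX}, without its explicit constant.

Even for $\phi=r^2$, Theorem~\ref{thm:local} goes beyond these results. The inequality
\eqref{eq:main} holds for every periodic configuration, and configurations without defects need
not be close to any one lattice. For example, in a large period cell, apply to $\sL$ the map
$x\mapsto(\max\{|x|,1\}/n)^{\varepsilon}x$ for $|x|\le n$, and the identity elsewhere. For a
small fixed $\varepsilon$ there are no defects, while the local density varies by a factor which
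is unbounded as $n\to\infty$.

\begin{remark}
In contrast with the planar case, monotonicity of $\phi$ is not enough. Let
$\phi(r)=\min\{r,0.9\}$ and $X=\diag(t,t,t^{-2})\sL$, with $t\ne1$ close to $1$. Balls of radius
at most $0.9$ around $X$ overlap only in pairs, whose centers are at distance
$\sqrt{2t^2+t^{-4}}>\sqrt3$. The overlaps are smaller than for $\sL$, so $\cD_\phi(X)<0$.
\end{remark}

\subsubsection{Optimality without smallness}

Call a $\Gamma$-invariant family $\cM$ of edges of $\cT$ \emph{sparse} if no triangle of $\cT$
contains two of them. Let $M(X)$ be the largest cardinality of a sparse family, and put
\[ K(X):=(\#\cT-6N)_++(3N-M(X))_+ . \]
This quantity is purely combinatorial. We say that $X$ has \emph{BCC type} if the link of every
vertex of $\cT$ is isomorphic to the link of a vertex in the triangulation of $\sL$. When exactly
four cells meet at each Voronoi vertex, this means that every Voronoi cell is combinatorially a
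truncated octahedron. Every lattice has BCC type for a suitable $\cT$, by Selling reduction
\cite{CS}. If $X$ has BCC type, then $\#\cT=6N$, and the edges lying in four tetrahedra form a
sparse family of size $3N$. Hence $K(X)=0$.

\begin{theorem}\label{thm:global}
There are absolute constants $p_*,c,C>0$ such that, under Hypothesis~\ref{hyp:X},
\[ \cD_{r^p}(X)\ \ge\ m_{r^p}\bigl(c\,\cS(X)-C\,K(X)\bigr)\qquad\text{for all }p\ge p_* . \]
In particular, for $p\ge p_*$ the BCC lattice is, up to congruence, the unique optimal quantizer
among all periodic configurations of BCC type.
\end{theorem}

For $p=\infty$ the statement is explicit.

\begin{theorem}\label{thm:cover}
Under Hypothesis~\ref{hyp:X}, a covering of $\R^3$ by equal balls centered at $X$ has density at
least
\[ \frac{5\sqrt5\,\pi}{24}\cdot\frac{30N}{(5+\pi)\,\#\cT-2\pi M(X)} . \]
If $K(X)=0$, the density is therefore at least the BCC value $5\sqrt5\pi/24$, with equality only
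when $X$ is congruent to $\sL$.
\end{theorem}

These two theorems extend Bambah's theorem, and Luo's theorem for large $p$, from lattices to
configurations of the same combinatorial type with arbitrarily many points per period. We do not
compute $\delta$ or $p_*$. In particular, we do not prove Theorem~\ref{thm:global} for $p=2$,
and Gersho's conjecture remains open.

\subsubsection{Outline}

Section~\ref{sect:prelim} localizes the energy and writes every cost as a mixture of the costs
$-1/\max\{r,\sigma\}$. Section~\ref{sect:pert} treats $\sigma$ bounded away from $R_0$ by a
second variation, whose positivity is checked in Appendix~\ref{app}. Section~\ref{sect:cover}
treats $\sigma$ close to $R_0$ by means of an inequality valid for all tetrahedra.
Section~\ref{sect:concl} combines the two ranges. The letters $c,C$ denote positive constants
which may change from line to line, and which never depend on $X$, $\Gamma$ or $\sigma$.

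\section{Delaunay tetrahedra and their costs}\label{sect:prelim}

\subsection{The BCC tetrahedron and its symmetry group}\label{sect:sym}

The tetrahedron $T_0$ has volume $2/3$, circumcenter $0$ and circumradius $R_0$. The opposite
edges $p_0p_2$ and $p_1p_3$ are \emph{long}, with length $\ell^0_e=2$ and dihedral angle
$\theta^0_e=\pi/2$. The other four are \emph{short}, with $\ell^0_e=\sqrt3$ and
$\theta^0_e=\pi/3$. Each solid angle equals $4\pi/24$. The symmetry group $G$ of $T_0$ is
generated by
\[ x_1\mapsto-x_1,\qquad x_2\mapsto-x_2,\qquad (x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3), \]
and its orbits on edges are the long ones and the short ones.

For any tetrahedron $T$, with dihedral angles $\theta_e$, let $R(T)$ be its circumradius and
\[ \Theta(T):=\max\{\theta_e+\theta_{e'}-\pi\ :\ e,e'\text{ opposite edges}\}\in(-\pi,\pi). \]
Near $T_0$ the maximum is attained at the long edges, so $\Theta$ is smooth there, and
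$\Theta(T_0)=0$.

We use the edge lengths as coordinates near $T_0$. Since $G$ has two orbits on edges, the
$G$-invariant covectors at $T_0$ form a plane. The differentials of $|T|$ and $\Theta$ are a
basis of this plane: dilation changes $|T|$ but not $\Theta$, while stretching the third axis
changes $\Theta$ to first order.

\subsection{Good tetrahedra}

Fix $\delta_*\in(0,1)$ so small that every $\delta_*$-good tetrahedron has the following
properties. Its faces are acute and its circumcenter is an interior point. Two opposite edges,
called long, are strictly longer than the other four, called short. Its solid angles lie in
$(\frac{4\pi}{25},\frac{4\pi}{23})$. Its dihedral angles lie in $(\frac{2\pi}5,\frac{2\pi}3)$ at
long edges and in $(\frac{2\pi}7,\frac{2\pi}5)$ at short edges. In this section, good means
$\delta_*$-good.

A good tetrahedron $T$ is the union of $24$ \emph{orthoschemes} $O$. Each is the convex hull of
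a vertex $p_O$ of $T$, the midpoint of an edge at $p_O$, the circumcenter of a face containing
that edge, and the circumcenter of $T$. We define the cost of $T$ by
\[ E_\phi(T):=\sum_O\int_O\phi(|x-p_O|)\,dx . \]

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item[(i)] Each $x\in X$ belongs to at most $24$ good tetrahedra.
\item[(ii)] If all tetrahedra around an edge $e$ are good, then either there are four of them and
$e$ is long in each, or there are six and $e$ is short in each. In both cases
\begin{equation}\label{eq:null}
\sum_{T\supset e}\bigl(\theta_e(T)-\theta_e^0\bigr)=0 .
\end{equation}
\item[(iii)] If all tetrahedra at $x$ are good, then $x$ lies in exactly $24$ tetrahedra and $6$
long edges, and its Voronoi cell is the union of the orthoschemes with $p_O=x$.
\item[(iv)] If $\cS(X)=0$, then $X$ is congruent to $\sL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on solid angles give (i) and the number $24$ in (iii). The long edge of a face of a
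good tetrahedron is its longest edge, so adjacent good tetrahedra agree on which edge is long.
The bounds on dihedral angles then give (ii). Each tetrahedron at $x$ has one long edge at $x$,
so in (iii) there are $24/4=6$ long edges.

In (iii), the Voronoi cell of $x$ is convex and contains the circumcenters of the tetrahedra at
$x$. The circumcenter of a triangle at $x$ lies between those of the two adjacent tetrahedra.
The circumcenters of the triangles around an edge at $x$ lie in its bisector plane, on rays from
its midpoint with consecutive angles less than $\pi$, so their convex hull contains that
midpoint. Hence the cell contains the orthoschemes with $p_O=x$. Conversely, every ray from $x$
starts in one of these orthoschemes and leaves it through a bisector plane, where it also leaves
the cell.

For (iv), two copies of $T_0$ on opposite sides of a common face are mirror images. Hence one
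tetrahedron determines the whole triangulation, both for $X$ and for $\sL$.
\end{proof}

By (iii), we have $\int_{V_0}\phi(|x|)\,dx=6E_\phi(T_0)$, and
\begin{equation}\label{eq:exact}
\int_T\phi(d_X)\,dx=E_\phi(T)\qquad\text{if all tetrahedra sharing a vertex with $T$ are good.}
\end{equation}

\subsection{Decomposition of the cost}

For $\sigma\ge0$ let
\[ \phi_\sigma(r):=-\frac1{\max\{r,\sigma\}}, \]
and write $E_\sigma$, $\cD_\sigma$ for the corresponding quantities. Under
Hypothesis~\ref{hyp:phi} there is a positive Radon measure $\nu$ on $[0,\infty)$ with
$r^2\phi'(r)=\nu([0,r))$ almost everywhere. Since $r^2\phi_\sigma'(r)=\mathbf 1_{\sigma<r}$, we
have $\phi(r)-\phi(R_0)=\int(\phi_\sigma(r)-\phi_\sigma(R_0))\,d\nu(\sigma)$. Adding a constant
to a cost does not change $\cD$, the function $d_X$ is bounded, and $1/d_X$ is integrable. So
Fubini's theorem gives $\cD_\phi=\int\cD_\sigma\,d\nu$. For $\sigma\ge R_0$, the function
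$\phi_\sigma(|x|)$ equals its minimum throughout $V_0$, and $\cD_\sigma\ge0$. Therefore
\begin{equation}\label{eq:mix}
\cD_\phi(X)\ge\int_{[0,R_0)}\cD_\sigma(X)\,d\nu(\sigma),\qquad\text{while}\qquad
m_\phi=\int_{[0,R_0)}(R_0-\sigma)^3\,d\nu(\sigma).
\end{equation}

\begin{lemma}\label{lem:c2}
Near $T_0$, the function $E_\sigma$ is $C^2$ in the edge lengths, and its derivatives up to order
two are jointly continuous in $(T,\sigma)$.
\end{lemma}

\begin{proof}
The three successive perpendicular edges of an orthoscheme, starting from $p_O$, have positive
lengths $a_1,a_2,a_3$ which depend smoothly on $T$. Its contribution to $E_\sigma$ is
\[ a_1a_2a_3\int_{0\le z\le y\le1}\Psi_\sigma\Bigl(\sqrt{a_1^2+a_2^2y^2+a_3^2z^2}\Bigr)\,dy\,dz,
\qquad \Psi_\sigma(r):=\int_0^1\phi_\sigma(tr)\,t^2\,dt . \]
Here $\Psi_\sigma(r)=-\frac1{3\sigma}$ for $r\le\sigma$, and
$\Psi_\sigma(r)=-\frac1{2r}+\frac{\sigma^2}{6r^3}$ for $r\ge\sigma$. On $r\ge1/2$ this function
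is $C^1$, and its second derivative is bounded and jointly continuous off $r=\sigma$. The
argument of $\Psi_\sigma$ equals $\sigma$ only on a null set of $(y,z)$, so dominated convergence
applies.
\end{proof}

\section{Perturbative expansion around the BCC tetrahedron}\label{sect:pert}

In this section we prove the following estimate.

\begin{proposition}\label{prop:low}
For every $\sigma_0<R_0$ there are $\delta\in(0,\delta_*]$ and $c,C>0$ such that
\[ \cD_\sigma(X)\ge c\,\cS(X)-C\,N_\delta(X)\qquad\text{for all }\sigma\in[0,\sigma_0]. \]
\end{proposition}

We avoid computing the Hessian of $E_\sigma$. By symmetry it has six coefficients. Four
combinations of them can be read off from the faces of $V_0$, and the remaining two can be
changed at will by null Lagrangians.

\subsection{Invariant quadratic forms}

Let $\Phi$ be a $G$-invariant $C^2$ function of the edge lengths which is critical at $T_0$.
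Symmetric matrices $A$ parametrize the first-order variations of the six lengths through
$(I+tA)T_0$. So the Hessian of $\Phi$ is described by the quadratic form
$q(A)=\frac{d^2}{dt^2}\Phi((I+tA)T_0)|_{t=0}$. Invariance under the three generators of $G$ gives
\begin{equation}\label{eq:q}
q(A)=q_1(A_{11}^2+A_{22}^2)+2q_2A_{11}A_{22}+q_3A_{33}^2+2q_4A_{33}(A_{11}+A_{22})
+4q_5A_{12}^2+4q_6(A_{13}^2+A_{23}^2).
\end{equation}

Now move the endpoints $x,x'$ of one edge in the triangulation of $\sL$, and sum $\Phi$ over the
tetrahedra which are affected. Let $H\in\R^{3\times3}$ be the mixed derivative of this sum in $x$
and $x'$ at the initial position. If $\hat e$ is the unit direction of the edge, set
\[ k:=-\hat e\cdot H\hat e,\qquad k':=\tfrac12(\Tr H+k). \]
Long and short edges give four numbers $k_L,k'_L,k_S,k'_S$, the \emph{stiffnesses} of $\Phi$.

\begin{lemma}\label{lem:stiff}
The stiffnesses satisfy
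\begin{equation}\label{eq:stiff}
\begin{aligned}
k_L&=q_1-q_6, & 2k_S&=q_2+q_3+2q_4+q_5+4q_6,\\
2k'_L&=q_3-q_5, \qquad & k_S-2k'_S&=\tfrac32(q_3+2q_6).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The barycentric coordinates of $T_0$ associated with $p_0,p_1,p_2$ have gradients
\[ b_0=\tfrac12(-1,0,-1),\qquad b_1=\tfrac12(0,1,1),\qquad b_2=\tfrac12(1,0,-1). \]
Since $\Phi$ is critical, its mixed derivative $H_{ij}$ in $p_i$ and $p_j$ is given by
$u\cdot H_{ij}v=q\bigl(\sym(ub_i^\top),\sym(vb_j^\top)\bigr)$, where $q$ also denotes the polar
bilinear form. By \eqref{eq:q},
\[ 4H_{02}=\begin{pmatrix}q_6-q_1&0&q_4-q_6\\0&q_6-q_5&0\\q_6-q_4&0&q_3-q_6\end{pmatrix},\qquad
-4H_{01}=\begin{pmatrix}q_6&q_2&q_4\\q_5&q_6&q_6\\q_6&q_4&q_3\end{pmatrix}. \]
The corresponding edge directions are $(1,0,0)$ and $(1,1,1)/\sqrt3$. All tetrahedra around an
edge contribute equally to $\hat e\cdot H\hat e$ and to $\Tr H$. There are four around a long edge
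and six around a short one, and \eqref{eq:stiff} follows.
\end{proof}

\subsection{Null-Lagrangian terms}

The functions
\[ Z_L:=\sum_{e\text{ long}}(\ell_e-\ell_e^0)(\theta_e-\theta_e^0),\qquad
Z_S:=\sum_{e\text{ short}}(\ell_e-\ell_e^0)(\theta_e-\theta_e^0) \]
are $G$-invariant and critical at $T_0$.

\begin{lemma}\label{lem:kernel}
Two forms \eqref{eq:q} which give the same values in \eqref{eq:stiff} differ by a linear
combination of the Hessians of $Z_L$ and $Z_S$.
\end{lemma}

\begin{proof}
The linear system \eqref{eq:stiff} has rank four, so its kernel has dimension two. By
\eqref{eq:null}, the sums of $Z_L$ and of $Z_S$ over a slightly deformed BCC triangulation vanish.
Hence both Hessians lie in the kernel, and it remains to see that they are independent.

For $A=\diag(1,1,0)$, a long edge of $(I+tA)T_0$ has length $2(1+t)$ and angle $2\arctan(1+t)$.
So the Hessian of $Z_L$ is not zero. For $A=e_1e_2^\top+e_2e_1^\top$, the long lengths are
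stationary, so that Hessian vanishes at $A$. On the other hand, to first order in $t$, the short
edge $p_2p_3$ has length $\sqrt3+2t/\sqrt3$, and its two faces have inward normals $(-1,t,-1)$
and $(-t,1,1)$. Its angle therefore has cosine $\frac12-t$ and equals $\pi/3+2t/\sqrt3$. The group
$G$ is transitive on short edges and sends $A$ to $\pm A$. Hence
$Z_S((I+tA)T_0)=\frac{16}3t^2+O(t^3)$, which proves independence.
\end{proof}

\subsection{Second variation of the cost}

By Section~\ref{sect:sym} and Lemma~\ref{lem:c2}, there are unique numbers
$\mu_\sigma,\gamma_\sigma$, continuous in $\sigma$, such that
\[ \Phi^0_\sigma(T):=E_\sigma(T)-E_\sigma(T_0)-\mu_\sigma(|T|-|T_0|)+\gamma_\sigma\Theta(T) \]
is critical at $T_0$. The next computation is the standard second variation of a Voronoi energy;
for the quadratic cost compare \cite[Prop.~2.1]{LX} and the matrices $C_l$ of \cite{AI}.

\begin{lemma}\label{lem:face}
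Let $F$ be a face of $V_0$, at distance $a$ from the origin, and let $y$ denote the position in
$F$ relative to its center. The stiffnesses of $\Phi_\sigma^0$ for the edge dual to $F$ are
\begin{equation}\label{eq:face}
k=\frac a2\int_Fw(a^2+|y|^2)\,dy,\qquad k'=\frac1{4a}\int_Fw(a^2+|y|^2)\,|y|^2\,dy,\qquad
w(s):=s^{-3/2}\,\mathbf 1_{s>\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
Each Delaunay sphere of $\sL$ passes through only four lattice points, so the triangulation stays
Delaunay when $x,x'$ move slightly. The sum of the volumes is constant, and so is the sum of the
$\Theta(T)$, by \eqref{eq:null}. By \eqref{eq:exact}, the sum of $\Phi^0_\sigma$ is thus, up to a
constant, the integral of $\phi_\sigma(d_X)$ over a large fixed region.

The gradient of this integral in $x$ is $-\int_{V_x}w(|z-x|^2)(z-x)\,dz$, where $V_x$ is the
Voronoi cell of $x$. If $x'$ moves with velocity $v$, the common face of the two cells moves out
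of $V_x$ with normal velocity $-(z-x')\cdot v/(2a)$ at $z$. The integrand is bounded near this
face and continuous at almost every point of it. Since $z-x=a\hat e+y$ and $z-x'=-a\hat e+y$,
\[ H=\frac1{2a}\int_Fw(a^2+|y|^2)\,(a\hat e+y)(-a\hat e+y)^\top dy . \]
This gives \eqref{eq:face}, because $y\perp\hat e$.
\end{proof}

The following fact is verified in Appendix~\ref{app}.

\begin{lemma}\label{lem:pos}
For every $\sigma\in[0,R_0)$, the system \eqref{eq:stiff} with the values \eqref{eq:face} has a
solution for which \eqref{eq:q} is positive definite.
\end{lemma}

\subsection{An inequality at all scales}

\begin{lemma}\label{lem:calib}
Let $\sigma_0<R_0$. There are $\delta\in(0,\delta_*]$ and $c,C>0$ such that for each
$\sigma\in[0,\sigma_0]$ one can find functions $g_L,g_S\colon(0,\infty)\to[-C,C]$ with
\begin{equation}\label{eq:calib}
\Phi_\sigma(T):=E_\sigma(T)-E_\sigma(T_0)-\mu_\sigma(|T|-|T_0|)
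+\sum_eg_e(\ell_e)(\theta_e-\theta_e^0)\ \ge\ c\,\Delta(T)^2
\end{equation}
for all $\delta$-good $T$. Here $g_e=g_L$ on long edges and $g_e=g_S$ on short edges. Moreover,
$\mu_\sigma\le-1/R_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: tetrahedra close to $T_0$.} By Lemmas~\ref{lem:stiff}--\ref{lem:pos}, for each
$\sigma$ there are $\kappa_L,\kappa_S$ such that $\Phi^0_\sigma+\kappa_LZ_L+\kappa_SZ_S$ has a
positive definite Hessian at $T_0$. This function coincides near $T_0$ with $\Phi_\sigma$ if
\[ g_L(\ell)=\gamma_\sigma+\kappa_L\min\{\ell-2,1\},\qquad g_S(\ell)=\kappa_S\min\{\ell-\sqrt3,1\}. \]
By Lemma~\ref{lem:c2}, the same $\kappa_L,\kappa_S$ give a uniformly positive Hessian for nearby
$\sigma$ and $T$. A finite cover of $[0,\sigma_0]$ yields uniformly bounded $g_L,g_S$ and uniform
$\varepsilon,c>0$ such that \eqref{eq:calib} holds whenever $\Delta(T)<\varepsilon$.

\emph{Step 2: dilations of $T_0$.} Since $6E_\sigma(\lambda T_0)=\int_{\lambda V_0}\phi_\sigma(|x|)\,dx$,
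we have
\[ \frac d{d\lambda}E_\sigma(\lambda T_0)=3\lambda^2|T_0|\,\bar\phi(\lambda), \]
where $\bar\phi(\lambda)$ is the mean of $\phi_\sigma(\lambda|z|)$ over $z\in\partial V_0$ with
respect to the cone measure. Criticality gives $\mu_\sigma=\bar\phi(1)\le-1/R_0$. A part of
$\partial V_0$ of positive measure has $|z|>\sigma$, so $\bar\phi(\lambda)-\mu_\sigma$ has the
strict sign of $\lambda-1$. Consequently the function
\[ (\lambda,T',\sigma)\mapsto E_\sigma(\lambda T')-E_\sigma(T_0)-\mu_\sigma(\lambda^3|T'|-|T_0|), \]
which is continuous up to $\lambda=0$, is positive when $T'=T_0$ and $\lambda\ne1$.

\emph{Step 3: the remaining tetrahedra.} Let $T=\lambda T'$ with
$\Delta(T')<\delta\le\varepsilon/2$ and $\Delta(T)\ge\varepsilon$. Then
$|\lambda-1|\ge c\varepsilon$, and the angle terms in \eqref{eq:calib} are $O(\delta)$. We have
$E_\sigma(T)\ge-C\lambda^2$ and $-\mu_\sigma|T|\ge c\lambda^3$, so $\Phi_\sigma(T)\ge1$ for
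$\lambda$ larger than a constant. The other pairs $(\lambda,\sigma)$ lie in a compact set on which
$\lambda\ne1$. There Step~2 gives $\Phi_\sigma(T)\ge c$ once $\delta$ is small. As $\Delta\le1$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Take $\delta$ from Lemma~\ref{lem:calib}. Let $\cG$ be the family of tetrahedra with no defect
among their vertices, and $\cB$ the family of the other $\delta$-good tetrahedra. By
Lemma~\ref{lem:star},
\[ \#\cB\le24N_\delta,\qquad 6(N-N_\delta)\le\#\cG+\#\cB\le6N . \]
Call a point of $X$ exceptional if it lies in a tetrahedron outside $\cG$. Such a point is a
defect or a vertex of a member of $\cB$, so there are at most $97N_\delta$ of them.

By Lemma~\ref{lem:star}(iii), the complement of $\bigcup\cG$ is covered by the Voronoi cells of
exceptional points. The function $\phi_\sigma(r)-\mu_\sigma$ is at least $-1/r$, and is
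nonnegative for $r\ge R_0$. So the integral of $\phi_\sigma(d_X)-\mu_\sigma$ over any measurable
part of one cell is at least $-C$. Using \eqref{eq:exact} on $\cG$, we get
\begin{align*}
\cD_\sigma(X)&=\int_{\R^3/\Gamma}\bigl(\phi_\sigma(d_X)-\mu_\sigma\bigr)dx
-6N\bigl(E_\sigma(T_0)-\mu_\sigma|T_0|\bigr)\\
&\ge\sum_{T\in\cG}\bigl(E_\sigma(T)-E_\sigma(T_0)-\mu_\sigma(|T|-|T_0|)\bigr)-CN_\delta .
\end{align*}
Every edge of a member of $\cG$ is surrounded by members of $\cG\cup\cB$, and the factor
$g_e(\ell_e)$ is the same in all of them. By \eqref{eq:null}, the sum over $\cG$ of the angle terms
in \eqref{eq:calib} is therefore minus a sum of at most $6\,\#\cB$ bounded terms. Hence
$\cD_\sigma(X)\ge c\sum_{\cG}\Delta(T)^2-CN_\delta$. Finally,
$\cS(X)\le4\sum_{\cG}\Delta(T)^2+97N_\delta$.
\end{proof}

\section{Costs concentrated near the covering radius}\label{sect:cover}

\subsection{A sharp inequality for all tetrahedra}

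For a tetrahedron $T$ we write
\[ \rho:=\frac{R(T)}{R_0},\qquad v:=\frac{|T|}{\rho^3|T_0|}. \]

\begin{lemma}\label{lem:tet}
Every tetrahedron satisfies
\begin{equation}\label{eq:tet}
1-v-\tfrac15\Theta(T)\ \ge\ c\,\Delta(T/\rho)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are invariant under similarities, so we inscribe $T$ in the unit sphere. Then
$v=|T|/v_0$, where $v_0=|T_0|/R_0^3=16/(15\sqrt5)$. Consider opposite edges which realize
$\Theta$. Let $2a,2a'$ be their lengths, $m,m'$ their midpoints and $\theta,\theta'$ their dihedral
angles. Let $\omega$ be the angle and $h\in(0,2)$ the distance between their lines. Put
$b^2=1-h^2/4$ and $t^2=|m-m'|^2-h^2\ge0$. From
$|m-m'|^2\le2|m|^2+2|m'|^2=4-2a^2-2a'^2$ we obtain
\begin{equation}\label{eq:aa}
\tfrac12(a^2+a'^2)\le b^2-\tfrac14t^2 .
\end{equation}

The projection of $T$ along the first edge is a triangle with apex angle $\theta$, height $h$ and
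base $2a'\sin\omega$. For a given base and height, the apex angle is largest in the isosceles
case. So $\theta\le2\arctan(a'/h)$, and likewise $\theta'\le2\arctan(a/h)$. Concavity of $\arctan$
and \eqref{eq:aa} give $\theta+\theta'\le4\arctan(b/h)$. Since $|T|=\frac23haa'\sin\omega$,
\begin{equation}\label{eq:f}
v_0\bigl(v+\tfrac15\Theta\bigr)\le f(h)-\tfrac23h\,(b^2-aa'\sin\omega),\qquad
f(h):=\tfrac23hb^2+\tfrac{v_0}5\Bigl(4\arctan\frac bh-\pi\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:four}
b^2-aa'\sin\omega=\frac{t^2}4+\Bigl(b^2-\frac{t^2}4-\frac{a^2+a'^2}2\Bigr)+\frac{(a-a')^2}2
+aa'(1-\sin\omega)
\end{equation}
is a sum of four nonnegative terms. With $u=h^2/4$, we compute
\[ f'(h)=\frac23(1-3u)-\frac{4v_0}{5b(1+3u)}
=\frac2{3b(1+3u)}\Bigl[(1-9u^2)\sqrt{1-u}-\frac{32}{25\sqrt5}\Bigr]. \]
The bracket has a negative derivative on $[0,\frac13]$, vanishes at $u=\frac15$, and is negative on
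$[\frac13,1)$. At $h_0=2/\sqrt5$ we have $b=h_0$ and $f(h_0)=v_0$. Thus
$f(h)\le v_0-c(h-h_0)^2$ on $(0,2)$.

It follows that $\epsilon:=1-v-\frac15\Theta$ is nonnegative. If $\epsilon$ is small, then
\eqref{eq:f} and \eqref{eq:four} show that $h,a,a'$ are all $h_0+O(\sqrt\epsilon)$, and that $t$
and $\cos\omega$ are $O(\sqrt\epsilon)$. The vertices of $T$ are then within $O(\sqrt\epsilon)$ of
those of a congruent copy of $T_0/R_0$, which is \eqref{eq:tet}. For the other values of
$\epsilon$, use $\Delta\le1$.
\end{proof}

Let $\cM$ be a sparse family, and let $\cT'\subset\cT$ be a $\Gamma$-invariant family containing
all tetrahedra with an edge in $\cM$. A tetrahedron has at most two edges in $\cM$, and if it has
two they are opposite. Its dihedral angles at edges of $\cM$ therefore add up to at most
$\Theta+\pi$. Summing around the edges of $\cM$, we find
\begin{equation}\label{eq:angles}
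\sum_{T\in\cT'}\Theta(T)\ \ge\ 2\pi\,\#\cM-\pi\,\#\cT' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let the balls have radius $\bar\rho R_0$, so that the density is $\bar\rho^3\,5\sqrt5\pi/24$. The
circumcenter of each $T\in\cT$ is covered, so $R(T)\le\bar\rho R_0$. By Lemma~\ref{lem:tet} and
\eqref{eq:angles},
\[ 6N=\sum_{T\in\cT}\frac{|T|}{|T_0|}\le\bar\rho^3\sum_{T\in\cT}\bigl(1-\tfrac15\Theta(T)\bigr)
\le\frac{\bar\rho^3}5\bigl((5+\pi)\,\#\cT-2\pi M(X)\bigr). \]
This is the stated bound. If $K(X)=0$, the last expression is at most $6N\bar\rho^3$, so
$\bar\rho\ge1$. If in addition $\bar\rho=1$, every tetrahedron has $\rho=1$ and $\Delta=0$, and
Lemma~\ref{lem:star}(iv) applies.
\end{proof}

\subsection{Expansion of the cost near the circumcenter}

In the rest of this section, $\eta:=R_0-\sigma>0$ is small. We add the constant $1/\sigma$ to
$\phi_\sigma$, so that from now on $\phi_\sigma(r)=(\frac1\sigma-\frac1r)_+$, and $E_\sigma$ refers
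to this cost. This does not affect $\cD_\sigma$. Set
\[ \tau:=\frac{3\eta}{4R_0},\qquad\Lambda:=\frac{E_\sigma(T_0)}\tau . \]

\begin{lemma}\label{lem:near}
There are $\varepsilon\in(0,\delta_*]$ and $c,C>0$ such that the following holds for all small
$\eta$. We have $c\eta^3\le\Lambda\le C\eta^3$, and there are numbers $\alpha=1+O(\eta)$ and
$\beta=\frac15+O(\eta)$ with
\[ \frac{E_\sigma(T)}\Lambda-\tau+\alpha\Bigl(1-\frac{|T|}{|T_0|}\Bigr)-\beta\,\Theta(T)
\ \ge\ c\,\Delta(T)^2\qquad\text{whenever }\Delta(T)<\varepsilon . \]
\end{lemma}

\begin{proof}
\emph{Step 1: factorization.} Write $R=R(T)$. We claim that
\begin{equation}\label{eq:factor}
E_\sigma(T)=(R-\sigma)_+^4\,J(T,\sigma),
\end{equation}
where $J$ is smooth, positive and $G$-invariant near $(T_0,R_0)$.

Let $o$ be the circumcenter of $T$. Parametrize an orthoscheme $O$ by $x=o+t(z-o)$, with
$t\in[0,1]$ and $z$ in the face of $O$ opposite to $o$. Then $r=|x-p_O|$ satisfies
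\[ r^2=R^2+2t\,(z-o)\cdot(o-p_O)+t^2|z-o|^2 . \]
The function $(z-o)\cdot(o-p_O)$ is affine in $z$ and equals $-|z-o|^2$ at the three vertices of
the face, so it is uniformly negative. Also $r^2$ is convex in $t$. At $t=1$, the value of $r$ is
at most the circumradius of a face of $T$, which is close to $\sqrt{9/8}$ and hence less than
$\sigma$. So $\{t:r>\sigma\}$ is empty if $R\le\sigma$, and is a short initial interval otherwise.
On it, the implicit function theorem gives $t=(R-r)\,b(r,z,T)$ with $b$ smooth and positive.

The volume element is a positive multiple of $t^2\,dt\,dz$. Substitute $r=R-(R-\sigma)s$ with
$s\in[0,1]$. Then $t^2\,dt$ is $(R-\sigma)^3s^2\,ds$ times a smooth positive function, and
$\phi_\sigma(r)=(R-\sigma)(1-s)/(\sigma r)$. This proves \eqref{eq:factor}, and with it the bounds
on $\Lambda$.

\emph{Step 2: comparison with the circumradius.} Put $y=(R-R_0)/\eta$ and
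$j=J(T,\sigma)/J(T_0,\sigma)$. We have
\[ \frac{E_\sigma(T)}{E_\sigma(T_0)}=(1+y)_+^4\,j\ \ge\ 2(1+y)_+^2-\frac1j
\ \ge\ 2+4y+2\min\{y^2,|y|\}-\frac1j . \]
Note that $4\tau y=3(\rho-1)$. Hence for any $B\ge1$, provided that $\eta\le1/B$ and
$|\rho-1|\le1/B$,
\begin{equation}\label{eq:young}
\frac{E_\sigma(T)}\Lambda-\tau\ \ge\ 3(\rho-1)+B(\rho-1)^2+\tau\Bigl(1-\frac1j\Bigr).
\end{equation}
Near $T_0$ we have $|v-1|\le C\Delta(T/\rho)$. Lemma~\ref{lem:tet} therefore gives
\begin{align*}
3(\rho-1)+1-\frac{|T|}{|T_0|}-\frac\Theta5
&=\Bigl(1-v-\frac\Theta5\Bigr)+3(\rho-1)-(\rho^3-1)v\\
&\ge c\,\Delta(T/\rho)^2-C|\rho-1|\bigl(|\rho-1|+\Delta(T/\rho)\bigr).
\end{align*}
Fix $B$ large, and then $\varepsilon$ small. Together with \eqref{eq:young}, this yields
\[ \frac{E_\sigma(T)}\Lambda-\tau+1-\frac{|T|}{|T_0|}-\frac\Theta5
\ \ge\ c\,\Delta(T)^2+\tau\Bigl(1-\frac1j\Bigr). \]

\emph{Step 3: the remainder.} The function $\tau(1-1/j)$ is $G$-invariant, vanishes at $T_0$, and
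has $C^2$ norm $O(\eta)$. By Section~\ref{sect:sym}, there are $\alpha=1+O(\eta)$ and
$\beta=\frac15+O(\eta)$ such that
\[ \tau(1-1/j)+(\alpha-1)(1-|T|/|T_0|)-(\beta-\tfrac15)\Theta \]
is critical at $T_0$. This expression is then $O(\eta\,\Delta(T)^2)$, and is absorbed for small
$\eta$.
\end{proof}

\subsection{Summation over an arbitrary triangulation}

\begin{proposition}\label{prop:high}
There are absolute constants $\sigma_0\in(0,R_0)$ and $c,C>0$ with the following property. Let
$\cM$ and $\cT'$ be as in \eqref{eq:angles}, let $Y$ be the set of vertices of the tetrahedra in
$\cT\setminus\cT'$, and put
\[ K':=\#Y+(\#\cT'-6N)_++(3N-\#\cM)_+ . \]
Then $\cD_\sigma(X)\ge(R_0-\sigma)^3\bigl(c\,\cS(X)-CK'\bigr)$ for all $\sigma\in[\sigma_0,R_0)$.
\end{proposition}

\begin{proof}
Take $\varepsilon,\alpha,\beta$ from Lemma~\ref{lem:near}. We will fix a small $\kappa>0$, and then
take $\eta\le\kappa$ small depending on $\kappa$. Only the constants written $c_\kappa$ depend on
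$\kappa$. Call a tetrahedron
\begin{itemize}
\item \emph{large} if $R(T)>R_0+2\kappa$;
\item \emph{near} if it is not large and $\Delta(T)<\varepsilon$;
\item \emph{inner} if all tetrahedra sharing a vertex with it, itself included, are near and
belong to $\cT'$.
\end{itemize}
Split the cost as $\phi_\sigma=\psi+\phi_{R_0+\kappa}$, where
$\psi=\min\{\phi_\sigma,\phi_\sigma(R_0+\kappa)\}\ge0$.

\emph{Step 1: large tetrahedra.} We claim that
\begin{equation}\label{eq:large}
\int_{\R^3/\Gamma}\phi_{R_0+\kappa}(d_X)\,dx\ \ge\ c_\kappa\sum_{T\text{ large}}|T| .
\end{equation}
The open circumball of a large $T$ contains no point of $X$. So the concentric ball of radius
$R(T)-R_0-\frac32\kappa\ge c_\kappa R(T)$ lies in $\Omega=\{d_X\ge R_0+\frac32\kappa\}$. Among the
circumballs of the large tetrahedra contained in a big cube, Vitali's lemma selects disjoint ones
whose triples cover all of these tetrahedra. Their total volume is therefore at most
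$c_\kappa^{-1}$ times the volume of $\Omega$ within distance $2\max d_X$ of the cube. Divide by
the volume of the cube and let it grow. This gives
$|\Omega/\Gamma|\ge c_\kappa\sum_{\text{large}}|T|$, and \eqref{eq:large} follows.

\emph{Step 2: localization.} Since $\Lambda\to0$ as $\eta\to0$, and
$\sum_{\cT}|T|/|T_0|=6N$, the estimate \eqref{eq:large} implies for small $\eta$ that
\[ \frac{\cD_\sigma(X)}\Lambda=\frac1\Lambda\int_{\R^3/\Gamma}\phi_\sigma(d_X)-6N\tau
\ \ge\ \frac1\Lambda\sum_{T\text{ inner}}\int_T\psi(d_X)+6N(\alpha-\tau)
-\alpha\sum_{T\text{ not large}}\frac{|T|}{|T_0|}. \]
The tetrahedra outside $\cT'$ which are not large lie within a bounded distance of $Y$, so their
total volume is at most $C\,\#Y$. Also $6N\ge\#\cT'-K'$, and $\sum_{\cT'}\Theta\ge-2\pi K'$ by
\eqref{eq:angles}. Therefore
\begin{equation}\label{eq:loc}
\frac{\cD_\sigma(X)}\Lambda\ \ge\ \frac1\Lambda\sum_{T\text{ inner}}\int_T\psi(d_X)
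+\sum_{T\in\cT'}L(T)-CK',
\end{equation}
where
\[ L(T):=\alpha-\tau-\beta\,\Theta(T)-\alpha\,\frac{|T|}{|T_0|}\,\mathbf 1_{T\text{ not large}} . \]

\emph{Step 3: bounds for each tetrahedron.} Note that $1-\frac15\Theta>1-\frac\pi5>\frac13$. Hence
$L(T)\ge\frac13$ for large $T$, when $\eta$ is small. If $T$ is not large, Lemma~\ref{lem:tet} gives
\begin{align*}
L(T)&=(1-\rho^3)\bigl(1-\tfrac15\Theta\bigr)+\rho^3\bigl(1-v-\tfrac15\Theta\bigr)+O(\eta)\\
&\ge\tfrac13(1-\rho^3)_++c\rho^3\Delta(T/\rho)^2-C\kappa\ \ge\ c\,\Delta(T)^2-C\kappa .
\end{align*}
The last step uses $\Delta(T)\le\Delta(T/\rho)+C|\rho-1|$. In particular, there is $c_1>0$ such
that, for all small $\kappa$, every tetrahedron which is not near has $L(T)\ge2c_1$.

For inner $T$ we claim the better bound
\[ \frac1\Lambda\int_T\psi(d_X)+L(T)\ \ge\ c\,\Delta(T)^2 . \]
If $R(T)\le R_0+\kappa$, then $\psi(d_X)=\phi_\sigma(d_X)$ on $T$, and this is
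Lemma~\ref{lem:near} combined with \eqref{eq:exact}. Otherwise $d_X\ge R_0+\kappa/2$ on the ball of
radius $\kappa/2$ around the circumcenter, and this ball lies in $T$ for small $\kappa$. Then the
first term is at least $c_\kappa/\Lambda$, which tends to infinity as $\eta\to0$, while
$L(T)\ge-C\kappa$.

\emph{Step 4: counting.} Let $n$ be the number of tetrahedra in $\cT'$ which are not near. A near
tetrahedron which is not inner has a vertex in $Y$ or shares a vertex with one of these $n$
tetrahedra. By Lemma~\ref{lem:star}(i), there are at most $24(4n+\#Y)$ such near tetrahedra. So
\eqref{eq:loc} and Step~3 give
\[ \frac{\cD_\sigma(X)}\Lambda\ \ge\ c\sum_{T\in\cT'}\Delta(T)^2+c_1n-24\,C\kappa\,(4n+\#Y)-CK' . \]
Fix $\kappa$ so small that $96\,C\kappa\le c_1$. To conclude, use
$\cS(X)\le4\sum_{\cT'}\Delta(T)^2+\#Y$ and $c\eta^3\le\Lambda\le C\eta^3$.
\end{proof}

\section{Local and non-perturbative optimality}\label{sect:concl}

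We take $\sigma_0$ from Proposition~\ref{prop:high}, and then $\delta$ from
Proposition~\ref{prop:low}. Both are absolute constants.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\cT'$ consist of the $\delta$-good tetrahedra, so that $Y$ is the set of defects. Let $\cM$
consist of the long edges with at least one endpoint which is not a defect. All tetrahedra around
such an edge are in $\cT'$. Each of their faces has exactly one long edge, so $\cM$ is sparse. By
Lemma~\ref{lem:star}, $\#\cT'\le6N$ and $\#\cM\ge3(N-N_\delta)$. Thus $K'\le4N_\delta$.
Propositions~\ref{prop:low} and~\ref{prop:high} now give
\begin{equation}\label{eq:all}
\cD_\sigma(X)\ge(R_0-\sigma)^3\bigl(c\,\cS(X)-C\,N_\delta(X)\bigr)
\qquad\text{for all }\sigma\in[0,R_0).
\end{equation}
Integration by means of \eqref{eq:mix} proves \eqref{eq:main}. The equality case follows from
Lemma~\ref{lem:star}(iv).
\end{proof}

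\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $\phi=r^p$ we have $d\nu=p(p+1)\sigma^p\,d\sigma$. Write $m_{r^p}=m'+m''$, where $m'$ and $m''$
are the contributions of $[0,\sigma_0)$ and $[\sigma_0,R_0)$ to \eqref{eq:mix}. Then
$m'/m''\to0$ as $p\to\infty$.

On $[\sigma_0,R_0)$ we apply Proposition~\ref{prop:high} with $\cT'=\cT$ and a largest sparse
family, so that $K'=K(X)$. On $[0,\sigma_0)$ we use \eqref{eq:all}. A tetrahedron which is not
$\delta$-good has $\Delta\ge\delta$, so $N_\delta\le\delta^{-2}\cS$. Altogether,
\[ \cD_{r^p}(X)\ \ge\ \bigl(c\,m''-C\delta^{-2}m'\bigr)\cS(X)-C\,m''K(X). \]
For $p$ larger than an absolute constant, the first coefficient is at least $\frac c2m_{r^p}$.
Uniqueness for $K(X)=0$ follows from Lemma~\ref{lem:star}(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disp}]
Extend $u$ affinely to each Delaunay tetrahedron of $\sL$, so that $|\nabla u|\le C\rho_0$. For
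small $\rho_0$, the map $\id+u$ is a homeomorphism, and the image of the triangulation consists of
$\delta$-good tetrahedra. It satisfies the strict empty-sphere condition across every face, so it
is Delaunay. Thus $N_\delta=0$ and $\sum_T\Delta(T)^2\le6\,\cS$. On each tetrahedron,
$\Delta^2\ge c|\sym\nabla u|^2-C|\nabla u|^4$. By periodicity,
\[ 2\int|\sym\nabla u|^2=\int|\nabla u|^2+\int(\operatorname{div}u)^2 . \]
Hence $\cS\ge c\int|\nabla u|^2\ge c\sum_{l\sim l'}|u(l)-u(l')|^2$ for small $\rho_0$, and
Theorem~\ref{thm:local} concludes the proof.
\end{proof}

\appendix

\section{Calculations for the faces of the BCC cell}\label{app}

We prove Lemma~\ref{lem:pos}.

\subsection{Square and hexagonal faces}

The square faces of $V_0$ are dual to long edges, and have $a=1$ and inradius $\sqrt{1/8}$. The
regular hexagonal faces are dual to short edges, and have $a=\sqrt3/2$ and inradius $\sqrt{3/8}$.
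Let $8\xi(s)$ and $4\sqrt3\,\zeta(s)$ be the angular measures of the part of the circle
$a^2+|y|^2=s$ lying in the square and in the hexagon, respectively. For $\frac34<s\le\frac98$,
\[ \xi=\frac\pi4\,\mathbf 1_{s>1},\qquad\zeta=\frac\pi4\,z_0,\qquad z_0:=\frac2{\sqrt3}. \]
For $s=(9+t^2)/8$ with $0<t<1$,
\[ \xi=\frac\pi4-\arctan t=\int_t^1\frac{du}{1+u^2},\qquad
\zeta=\sqrt3\Bigl(\frac\pi6-\arctan\frac t{\sqrt3}\Bigr)=\int_t^1\frac{3\,du}{3+u^2}. \]
The ratio $3(1+u^2)/(3+u^2)$ of the two integrands lies in $[1,\frac32]$, and it is at least
$\frac34(1+t^2)=6(s-1)$. Hence
\begin{equation}\label{eq:ratio}
\max\{1,\,6(s-1)\}\le\zeta/\xi\le\tfrac32\qquad\text{for }1<s<\tfrac54 .
\end{equation}
In polar coordinates, \eqref{eq:face} becomes
\[ k_L=\int2\xi w,\qquad k'_L=\int(s-1)\xi w,\qquad k_S=\int\tfrac32\zeta w,\qquad
k'_S=\int(s-\tfrac34)\zeta w, \]
where all integrals are taken with respect to $ds$ over $(\frac34,\frac54)$.

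\subsection{A semidefinite solution}

Set
\[ P(s):=(2-\tfrac43s)\,\zeta,\qquad Q(s):=(\tfrac43s-\tfrac12)\,\zeta-(2-s)\,\xi . \]
Substitution shows that \eqref{eq:stiff} is solved by
\[ q_1=q_2=\int2\xi w,\qquad q_3=\int Pw,\qquad q_4=\int Qw,\qquad
q_5=\int\bigl(P-2(s-1)\xi\bigr)w,\qquad q_6=0 . \]
By \eqref{eq:ratio}, $P>\zeta/3\ge2(s-1)\xi$ on $(\frac34,\frac54)$. Since $\sigma^2<\frac54$, it
follows that $q_3,q_5>0$. We claim that also $q_1q_3>q_4^2$. By the Cauchy--Schwarz inequality,
\[ q_1-\frac{q_4^2}{q_3}\ \ge\ \int Ww,\qquad W:=2\xi-\frac{Q^2}P, \]
so it suffices to show that the last integral is positive.

\paragraph{The range $1<s<5/4$.} With $z=\zeta/\xi\in[1,\frac32]$, we have
\[ \frac{PW}{\xi^2}=2\bigl(2-\tfrac43s\bigr)z-\Bigl(\bigl(\tfrac43s-\tfrac12\bigr)z-2+s\Bigr)^2 . \]
This polynomial is concave in each of $s$ and $z$ separately. At the corners
$(s,z)=(1,1)$, $(1,\frac32)$, $(\frac54,1)$, $(\frac54,\frac32)$ it takes the values
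$\frac{47}{36}$, $\frac{31}{16}$, $\frac{71}{144}$, $0$. Hence $W>0$ on $(1,\frac54)$, and the claim
holds for $\sigma\ge1$. On $(\frac34,1)$ we have $W<0$. For $\sigma<1$ it is therefore enough to
prove
\begin{equation}\label{eq:num}
\int_{3/4}^{9/8}W(s)\,s^{-3/2}\,ds>0 .
\end{equation}

\paragraph{The range $1<s<9/8$.} Here $Q/\xi$ is affine, with end values $\frac56z_0-1$ and
$z_0-\frac78$, so $|Q|/\xi<0.28$. Also $P/\xi\ge z_0/2>0.57$. Thus $W>1.86\,\xi$, and
\[ \frac4\pi\int_1^{9/8}Ws^{-3/2}\,ds>1.86\Bigl(2-\frac{4\sqrt2}3\Bigr)>1.86\cdot0.114>0.212 . \]

\paragraph{The range $3/4<s<1$.} Here
\[ -\frac4\pi W=z_0\,\frac{(8s-3)^2}{24(3-2s)} . \]
The fraction is increasing, and its mean over the interval is
$\frac1{12}(81\log\frac32-26)<0.571$. The function $s^{-3/2}$ is decreasing, and its integral is
$4/\sqrt3-2<0.31$. Chebyshev's integral inequality gives
\[ -\frac4\pi\int_{3/4}^1Ws^{-3/2}\,ds<1.155\cdot0.571\cdot0.31<0.205 . \]
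This proves \eqref{eq:num}, and hence the claim.

\subsection{A definite solution}

We have shown that the form
\[ q(A)=q_1(A_{11}+A_{22})^2+2q_4(A_{11}+A_{22})A_{33}+q_3A_{33}^2+4q_5A_{12}^2 \]
is positive semidefinite, with kernel $\{A_{11}+A_{22}=A_{33}=A_{12}=0\}$. The coefficient vector
$(1,0,-2,0,-2,1)$ solves the homogeneous version of \eqref{eq:stiff}. It corresponds to the form
\[ \tilde q(A)=A_{11}^2+A_{22}^2-2A_{33}^2-8A_{12}^2+4A_{13}^2+4A_{23}^2, \]
which is positive definite on the kernel of $q$. For small $t>0$, the form $q+t\tilde q$ is
therefore positive definite, and it solves \eqref{eq:stiff}. This proves Lemma~\ref{lem:pos}.
\qed

\end{document}
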